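# Uniqueness and optimal gradient bounds for fully anisotropic elliptic problems with measure data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study approximable solutions to Dirichlet problems with measure data, for strictly monotone operators whose growth is prescribed by a fully anisotropic $N$-function $\Phi$. Let $\Phi_\circ$ be the average in measure of $\Phi$. If $\Phi$ satisfies the $\Delta_2$-condition and $\Phi_\circ(t)/t^n$ is equivalent to a monotone function, then uniqueness holds for all operators and all measures exactly when this ratio tends to infinity. The $\Delta_2$-condition cannot be removed. For the $(p_1,\dots,p_n)$-Laplacian with bounded coefficients and a simple largest exponent, uniqueness holds for all coefficients and data exactly when the harmonic mean of the exponents is at least $n$. We also prove an optimal Marcinkiewicz estimate for the gradient, which removes a logarithmic loss from the known one.

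## 1. Introduction

We deal with the problem
$$-\operatorname{div}a(x,\nabla u)=\mu\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega, \tag{1.1}$$
where $\Omega\subset\mathbb R^n$, $n\ge2$, is a bounded Lipschitz domain and $\mu$ is a finite signed Radon measure. A Carathéodory field $a$ is called *admissible* for an $n$-dimensional $N$-function $\Phi$ if there are $c_\Phi\in(0,1]$ and $0\le h\in L^1(\Omega)$ such that
$$(a(x,\xi)-a(x,\zeta))\cdot(\xi-\zeta)>0,\qquad a(x,\xi)\cdot\xi\ge\Phi(\xi),\qquad \widetilde\Phi(c_\Phi a(x,\xi))\le\Phi(\xi)+h(x) \tag{1.2}$$
for a.e. $x$ and all $\xi\ne\zeta$. Here $\widetilde\Phi$ is the Young conjugate of $\Phi$.

Alberico, Chlebicka, Cianchi and Zatorska-Goldstein [2] proved that (1.1) has an approximable solution, and estimated it in Marcinkiewicz-type spaces. They proved uniqueness for $L^1$ data and left it open for measures. Chlebicka and Nayar [6] obtained uniqueness for measures $f+\operatorname{div}G$, along approximations that respect this decomposition.

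For operators with $p$-growth, the question was raised for renormalized solutions in [7]. The case $p=n$ was settled, under strong monotonicity, in [10, 11]. Very recently, Hara [12] proved uniqueness for the $p$-Laplacian. De Filippis, Kuusi and Mingione [8] proved it for strongly monotone, asymptotically homogeneous operators with $2<p<n$. In the other direction, Green functions need not be unique in metric spaces [3].

We answer the question of [2] for doubling $\Phi$ such that $\Phi_\circ(t)/t^n$ is equivalent to a monotone function. Uniqueness holds if this ratio diverges (Theorem 3.2), and fails otherwise, even for variational operators (Theorem 3.3). The threshold lies strictly below the one at which all measures have finite energy.

For the model anisotropic equation, we show that the uniqueness theorem of [8] is destroyed by an arbitrarily small increase of one exponent (Theorem 4.1). Theorem 3.5 sharpens the gradient estimate of [2], and extends to the anisotropic setting the weak-$L^n$ bound of [10].

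The positive results rest on a Lipschitz truncation whose geometry changes with the level of $\Phi$. Lipschitz truncation goes back to [1]. Its use for very weak solutions, uniqueness and higher integrability comes from [13, 10, 14], and the selection of a good level by pigeonholing is as in [9]. In the counterexamples, flux enters and leaves a singular set with zero net balance, as in Serrin's example [15]. Theorem 4.1(iii) is an analogue of the removability phenomenon of Brezis and Véron [5].

Two cases are not decided here. One is that of a ratio $\Phi_\circ(t)/t^n$ which neither diverges nor is equivalent to a monotone function. The other is the constant-coefficient equation in the range of Theorem 4.1(ii).

## 2. Function spaces

We write $f\simeq g$, and call $f$ and $g$ equivalent, if $f/g$ lies between two positive constants. Functions on $\Omega$ are continued by zero. We denote by $T_t$ the truncation at levels $\pm t$, by $\rho_\varepsilon$ a standard radial mollifier, and by $B$ the open unit ball. The conditions $\Delta_2$ and $\nabla_2$ are meant near infinity.

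### 2.1. Weak solutions

The class $W^1_0\mathcal L^\Phi(\Omega)$ consists of the functions whose continuation is weakly differentiable and satisfies $\int\Phi(\nabla u)<\infty$. Its bounded elements are the *test functions*. A *weak solution* with datum $f$ is a function $u$ in this class such that $\int a(x,\nabla u)\cdot\nabla\varphi=\int f\varphi$ for all test functions $\varphi$. As in [2], $\mathcal T^{1,\Phi}_0(\Omega)$ is the set of functions whose truncations belong to the corresponding Orlicz–Sobolev space, and their gradient is defined through the truncations.

The next statement is contained in [2, Theorem 3.2, Proposition 3.3, and Steps 2–5 of the proof of Theorem 3.7]. As observed there in the proof of Theorem 3.10, those steps only use a bound for the data in $L^1$.

**Proposition 2.1 [Existence and compactness].** *Let $a$ be admissible. For every $f\in L^\infty(\Omega)$ there is a unique weak solution, and it is bounded. If $f_k\in L^\infty(\Omega)$ and $\sup_k\|f_k\|_{L^1}<\infty$, then a subsequence of the solutions satisfies $u_k\to u$ and $\nabla u_k\to\nabla u$ a.e., for some $u\in\mathcal T^{1,\Phi}_0(\Omega)$.*

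**Lemma 2.2 [Mollified data].** *Let $Y$ be a vector field on $\mathbb R^n$. Assume that $Y$ is bounded, or that $\Phi(\xi)=\sum|\xi_i|^{p_i}$ and $Y_i\in L^{p_i'}_{\rm loc}$. Let $v_\varepsilon$ be the weak solution with datum $-\operatorname{div}(Y*\rho_\varepsilon)$. Then $\int\Phi(\nabla v_\varepsilon)$ stays bounded as $\varepsilon\to0$, and*
$$\int_\Omega(a(x,\nabla v_\varepsilon)-Y)\cdot\nabla\varphi_\varepsilon\to0$$
*for all test functions $\varphi_\varepsilon$ with $\int\Phi(\nabla\varphi_\varepsilon)$ bounded.*

*Proof.* Testing with $v_\varepsilon$ and using Young's inequality gives $\int\Phi(\nabla v_\varepsilon)\le\int_\Omega\widetilde\Phi(2Y*\rho_\varepsilon)$. The second assertion follows from Hölder's inequality, since $Y*\rho_\varepsilon\to Y$ in the norm of $L^{\widetilde\Phi}(\Omega)$. ∎

### 2.2. Sublevel sets of $\Phi$

Set $K_s=\{\Phi\le s\}$. Let $\|\cdot\|_s$ be the norm with unit ball $K_s$, and let $\|\cdot\|_s^*$ be the dual norm, with unit ball $K_s^*$. The function $\Phi_\circ$ is defined by $|K_{\Phi_\circ(t)}|=|B|t^n$. We put
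$$\gamma(s)=\Big(\frac{|K_s|}{s}\Big)^{\frac1{n-1}},\qquad\text{so that}\qquad \gamma(\Phi_\circ(t))^{n-1}=\frac{|B|\,t^n}{\Phi_\circ(t)}. \tag{2.1}$$

Assume now that $\Phi\in\Delta_2$. There is $q>n$ such that $\Phi(\lambda\xi)\le C\lambda^q\max\{\Phi(\xi),1\}$ for $\lambda\ge1$. Together with convexity, this gives
$$c(S/s)^{1/q}K_s\subset K_S\subset(S/s)K_s\qquad\text{for }1\le s\le S, \tag{2.2}$$
$$s\|\xi\|_s\le C_\lambda\Phi(\xi)\qquad\text{if }s\ge1\text{ and }\|\xi\|_s\ge\lambda>0. \tag{2.3}$$
The function $s\mapsto s\|\xi\|_s$ is continuous and nondecreasing, and it diverges uniformly for $|\xi|=1$.

Let $e=\Phi(\xi)+h(x)$ and $S=\max\{s,e\}$. By (1.2) and Young's inequality, $\|a(x,\xi)\|_S^*\le2S/c_\Phi$. Hence, by (2.2),
$$\|a(x,\xi)\|_s^*\le C\big(s+s^{1/q}e^{1-1/q}\big)\le\tfrac12e+C's\qquad\text{for }s\ge1. \tag{2.4}$$

By John's theorem, a linear change of variables makes $\|\cdot\|_s$ Euclidean up to a factor $\sqrt n$. The following standard facts therefore hold with constants depending only on $n$.

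- **(a)** $|K_s||K_s^*|\simeq1$. If $K_S$ contains $\lambda K_s$ and a point $\xi$, then $|K_S|\ge c\lambda^{n-1}\|\xi\|_s|K_s|$.
- **(b)** If $z\in W^{1,1}(\mathbb R^n)$, then $\|z\|_{L^{n'}}\le C|K_s|^{1/n}\int\|\nabla z\|_s$.
- **(c)** (Lipschitz truncation.) If $z\in W^{1,1}(\mathbb R^n)$, there is a Lipschitz function $\psi$ with $\nabla\psi\in\frac12K_s$ a.e. and
$$|\{z\ne\psi\}|\le C\int_{\{\|\nabla z\|_s>c\}}\|\nabla z\|_s.$$

For a measurable function $u$ on $\Omega$, define
$$\mathcal N_u(s)=s\,\inf\big\{|\{u\ne\phi\}|:\ \phi\text{ Lipschitz on }\mathbb R^n,\ \nabla\phi\in K_s\text{ a.e.}\big\}.$$
By Ascoli's theorem and Fatou's lemma, the infimum is attained, and $\mathcal N_u(s)$ is lower semicontinuous under a.e. convergence of $u$. Clearly $\mathcal N_u(s)\le s|\Omega|$, and $\mathcal N_u(S)\le(S/s)\mathcal N_u(s)$ for $S\ge s$. If $u\in\mathcal T_0^{1,\Phi}(\Omega)$, then
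$$s\,|\{\Phi(\nabla u)>s\}|\le\mathcal N_u(s). \tag{2.5}$$

## 3. Main results

### 3.1. Uniqueness

We use [2, Definition 3.9], with weak-$*$ convergence understood to include a bound on the total variations, as in [8].

**Definition 3.1 [Approximable solution].** A function $u\in\mathcal T^{1,\Phi}_0(\Omega)$ is an *approximable solution* to (1.1) if it is the a.e. limit of weak solutions with data $f_k\in L^\infty(\Omega)$, where $\sup_k\|f_k\|_{L^1}<\infty$ and $\int f_k\varphi\to\int\varphi\,d\mu$ for all $\varphi\in C_c(\Omega)$.

We call $a$ *uniformly monotone* if for every $\delta>0$ there is $C_\delta$ such that
$$\Phi(\xi-\zeta)\le C_\delta\big(1+(a(x,\xi)-a(x,\zeta))\cdot(\xi-\zeta)\big)+\delta\big(\Phi(\xi)+\Phi(\zeta)\big) \tag{3.1}$$
for a.e. $x$ and all $\xi,\zeta$.

**Theorem 3.2 [Uniqueness with measure data].** *Let $\Phi\in\Delta_2$ and let $a$ be admissible. Assume one of the following:*

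1. *$\lim_{t\to\infty}\Phi_\circ(t)/t^n=\infty$;*
2. *$\liminf_{t\to\infty}\Phi_\circ(t)/t^n>0$, $\Phi\in\nabla_2$, and $a$ is uniformly monotone.*

*Then (1.1) has exactly one approximable solution for every $\mu$, and it is a distributional solution.*

**Theorem 3.3 [Failure of uniqueness].** *Let $\Phi\in\Delta_2$, and assume that $\Phi_\circ(t)/t^n$ is equivalent near infinity to a nonincreasing function. Then, in every $\Omega$, there are a measure $\mu$ and an admissible field $a=\nabla_\xi G(x,\xi)$, with $h\equiv1$, for which (1.1) has two distinct approximable solutions.*

These two theorems give the following characterization.

**Corollary 3.4 [The uniqueness threshold].** *Let $\Phi\in\Delta_2$, and let $\Phi_\circ(t)/t^n$ be equivalent near infinity to a monotone function. Approximable solutions are unique for all admissible $a$ and all $\mu$ if and only if $\Phi_\circ(t)/t^n\to\infty$.*

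### 3.2. Gradient regularity

**Theorem 3.5 [Marcinkiewicz estimate].** *Let $\Phi\in\Delta_2$ and let $a$ be admissible. There is $\varepsilon=\varepsilon(n,\Phi,c_\Phi)>0$ such that every approximable solution satisfies*
$$s\,|\{\Phi(\nabla u)>s\}|\le\mathcal N_u(s)\le C\sup_{1\le r\le s}\Big(\frac rs\Big)^\varepsilon\gamma(r)+\omega(s)\qquad\text{for }s\ge1. \tag{3.2}$$
*The constant $C$ and the bounded function $\omega$ depend only on $n,\Phi,c_\Phi,h,|\Omega|$ and $\sup_k\|f_k\|_{L^1}$. Moreover, $\omega(s)\to0$ as $s\to\infty$, and $\omega=0$ if $h$ is bounded.*

**Remark 3.6.** The estimate of [2, Theorems 3.7 and 3.10] has, on the right-hand side, the integral
$$\int^{\Phi_\circ^{-1}(s)}\big(t/\Phi_\circ(t)\big)^{1/(n-1)}\,dt.$$
Its integrand is nonincreasing, so for large $s$ it dominates $c\sup_{1\le r\le s}\gamma(r)$.

Suppose that $h$ is bounded and that $\Phi_\circ(t)/t^{n+\delta}$ is equivalent to a nonincreasing function for every $\delta>0$. Then the supremum in (3.2) is equivalent to $\gamma(s)$, and
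$$|\{\Phi(\nabla u)>\Phi_\circ(t)\}|\le C\big(t/\Phi_\circ(t)\big)^{n'}\qquad\text{for large }t. \tag{3.3}$$
If the condition holds with $\delta=0$, no assumption on $h$ is needed.

Estimate (3.3) is optimal for prescribed $\Phi_\circ$. Indeed, the fundamental solution for the field $\Phi_\circ(|\xi|)\xi/|\xi|^2$ in a ball satisfies $\Phi_\circ(|\nabla u|)/|\nabla u|=c|x|^{1-n}$.

## 4. Special instances

**Example 1.** Let $\Phi(\xi)=\sum A_i(|\xi_i|)$, where the $A_i$ are $N$-functions with $A_i(t)\simeq t^{p_i}(\log t)^{\alpha_i}$ near infinity. Set
$$\frac1{\overline p}=\frac1n\sum_i\frac1{p_i},\qquad\overline\alpha=\frac{\overline p}n\sum_i\frac{\alpha_i}{p_i}.$$
Then $\Phi_\circ(t)\simeq t^{\overline p}(\log t)^{\overline\alpha}$. Uniqueness holds for all admissible $a$ and all $\mu$ if and only if $\overline p>n$, or $\overline p=n$ and $\overline\alpha>0$. By comparison, when $\overline p=n$ the finite-energy theory of [2] requires $\overline\alpha>n-1$.

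If $\overline p=n$ and $h$ is bounded, (3.3) yields
$$|\{|u_{x_i}|>t\}|\le Ct^{-p_i}(\log t)^{-\alpha_i-\overline\alpha/(n-1)}\qquad\text{for large }t.$$
For $\overline\alpha<n-1$ this improves [2, Example 4] by a factor $\log t$. For pure powers it gives $u_{x_i}\in L^{p_i,\infty}(\Omega)$.

**Example 2.** Consider
$$-\sum_{i=1}^n\big(b_i(x)|u_{x_i}|^{p_i-2}u_{x_i}\big)_{x_i}=\mu\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega, \tag{4.1}$$
where $1<p_1\le\dots\le p_n$ and $1\le b_i\in L^\infty(\Omega)$. When $\overline p<n$, set $p^\sharp=(n-1)\overline p/(n-\overline p)$. This exponent also arises in the existence theory for distributional solutions [4].

**Theorem 4.1 [The model equation].**

- **(i)** *If $\overline p\ge n$, then (4.1) has a unique approximable solution for every $\mu$.*
- **(ii)** *If $\overline p<n$ and $p_{n-1}<p_n<p^\sharp$, there are coefficients $b_i$ for which a Dirac mass has two distinct approximable solutions. Both are obtained from nonnegative data.*
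- **(iii)** *If $\overline p<n$, $p_{n-1}<p_n$, $p_n\ge p^\sharp$ and $b_i\equiv1$, then $u=0$ is an approximable solution for every $\mu$.*

*Thus, when $p_{n-1}<p_n$, uniqueness holds for all $b_i$ and all $\mu$ if and only if $\overline p\ge n$.*

If all exponents equal some $p\in(2,n)$, uniqueness holds by [8, Theorem 3]. By (ii), it is lost when $p_n$ is replaced by $p+\delta$, however small $\delta>0$ is.

In case (iii), every nonzero bounded datum has two approximable solutions, namely $0$ and the weak solution. Hence the restrictions on the approximating data in [2, Theorem 3.7] and [6, Theorem 1] are necessary.

**Example 3.** The assumption $\Phi\in\Delta_2$ cannot be dropped from Theorem 3.2. Let $n\ge3$, write $\xi=(\xi',\xi_n)$, and set
$$A_1(t)=\int_0^tr^{n-2}\log^{1/2}(e+r)\,dr,\qquad A_2(t)=\exp(e^{t^2})-e,$$
$$\Phi(\xi)=A_1(|\xi'|)+A_2(|\xi_n|),\qquad a(\xi)=\Big(A_1(|\xi'|)\frac{\xi'}{|\xi'|^2},\ \frac{A_2(|\xi_n|)}{\xi_n}\Big).$$
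The field $a$ is admissible, and $\gamma(s)^{n-1}\le C(\log\log s/\log s)^{1/2}\to0$. Nevertheless, uniqueness fails, as shown in Section 8.3.

## 5. Gradient estimates: proof of Theorem 3.5

By lower semicontinuity and (2.5), it suffices to estimate $\mathcal N=\mathcal N_u$ when $u$ is the weak solution with a bounded datum $f$ such that $\|f\|_{L^1}\le M$. Set $\sigma=a(x,\nabla u)$ and $H(s)=\int_{\{h>s\}}h$.

If $\psi\in W^{1,1}(\mathbb R^n)$ is bounded and $\int_\Omega\Phi(\nabla\psi)<\infty$, then
$$\Big|\int\sigma\cdot\nabla\psi\Big|\le2M\|\psi\|_{L^\infty}. \tag{5.1}$$
To see this, test the equation with $\psi\,T_\delta(|u|)/\delta$. The term containing the gradient of the second factor is at most
$$\|\psi\|_{L^\infty}\,\delta^{-1}\int_{\{|u|<\delta\}}\sigma\cdot\nabla u\le M\|\psi\|_{L^\infty}.$$
Then let $\delta\to0$, and note that $a(x,0)=0$ by coercivity and continuity.

**Lemma 5.1 [A decomposition].** *Let $1\le s\le S$, and let $\Gamma=M^{n'}\sum_{i=0}^m\gamma(2^is)$, where $2^ms\le S<2^{m+1}s$. There are a Lipschitz function $\phi$ with $\nabla\phi\in K_s$ and a function $z\in W^{1,1}(\mathbb R^n)$ such that*
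$$S\,|\{u\ne\phi+z\}|\le C\Gamma,\qquad\int\Phi(\nabla z)\le C\big(\mathcal N(s)+\Gamma+H(s)\big),$$
*with $C=C(n,\Phi,c_\Phi)$.*

*Proof.* Let $\phi$ attain $\mathcal N(s)$, and set $E_t=\{|u-\phi|>t\}$. For $0\le t<t'$, put
$$A=\{t<|u-\phi|<t'\},\qquad\psi=T_{t'}(u-\phi)-T_t(u-\phi).$$
By (5.1) and (1.2), $\int_A\Phi(\nabla u)\le2M(t'-t)+\int_A\|\sigma\|_s^*$. By (2.4), therefore,
$$\int_A\Phi(\nabla u)\le C\Big(M(t'-t)+s|E_t|+\int_{E_t\setminus E_{t'}}h\Big). \tag{5.2}$$
For $r\ge s$ we have $\|\nabla\psi\|_r\le2+\Phi(\nabla u)/r$ on $A$. Applying (b) to $\psi$ gives
$$(t'-t)|E_{t'}|^{1/n'}\le C\frac{|K_r|^{1/n}}r\Big(M(t'-t)+r|E_t|+\int_{E_t\setminus E_{t'}}h\Big). \tag{5.3}$$

Let $t_0=0$, and choose $t_{i+1}\ge t_i$ so that
$$M(t_{i+1}-t_i)-\int_{E_{t_i}\setminus E_{t_{i+1}}}h=2^is|E_{t_i}|.$$
This is possible because the left-hand side, as a function of $t_{i+1}$, starts at zero, diverges, and has only downward jumps. By (5.3) with $r=2^is$,
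$$2^is|E_{t_{i+1}}|\le CM^{n'}\gamma(2^is).$$
With $T=t_{m+1}$, we obtain $S|E_T|\le C\Gamma$ and, by summation,
$$MT\le\mathcal N(s)+C\Gamma+\int_{E_0}h\le2\mathcal N(s)+C\Gamma+H(s).$$
Take $z=T_T(u-\phi)$. Where $\nabla z\ne0$, we have $\Phi(\nabla z)\le C(\Phi(\nabla u)+s)$. The conclusion follows from (5.2) with $t=0$ and $t'=T$. ∎

*Proof of Theorem 3.5.*

*Step 1. Choice of levels.* Let $s_0=\max\{1,\|h\|_{L^\infty}\}$ if $h$ is bounded, and $s_0=1$ otherwise. Let $s_{j+1}$ be the least number such that
$$s_{j+1}\|\xi\|_{s_{j+1}}\ge2s_j\|\xi\|_{s_j}\qquad\text{for all }\xi. \tag{5.4}$$
Then $s_{j+1}\ge2s_j$, and equality holds in (5.4) for some $\xi\ne0$.

If $s_j\le s\le S\le s_{j+1}$, this $\xi$ satisfies $S\|\xi\|_S\le2s\|\xi\|_s$. So $K_S$ contains a point of $\|\cdot\|_s$-norm at least $S/(2s)$. By (a) and (2.2), there is $c_0\in(0,1)$ such that
$$\gamma(S)\ge c_0(S/s)^{1/q}\gamma(s)\qquad\text{for }s_j\le s\le S\le s_{j+1}. \tag{5.5}$$
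Write $g(s,S)=\sup_{[s,S]}\gamma$. By (5.5), the quantity in Lemma 5.1 satisfies $\Gamma\le CJM^{n'}g(s_j,S)$ whenever $s=s_j\le S\le s_{j+J}$.

*Step 2. A contraction.* By (2.2), there is $j_0$ such that $K_s\subset\frac12K_\tau$ for $\tau\ge2^{j_0}s$. Apply Lemma 5.1 with $s=s_j$, and then apply (c) to $z$. For $2^{j_0}s_j\le\tau\le S$ we get
$$\mathcal N(\tau)\le C\Gamma+C\int_{\{\|\nabla z\|_\tau>c\}}\tau\|\nabla z\|_\tau. \tag{5.6}$$
By (5.4) and (2.3),
$$\sum_is_i\|\xi\|_{s_i}\,\chi_{\{\|\xi\|_{s_i}>c\}}\le C\Phi(\xi).$$
Take $S=s_{j+J}$, and average (5.6) over $\tau=s_i$ with $j+j_0<i\le j+J$. The coefficient of $\mathcal N(s_j)$ is then at most $C/(J-j_0)$. Fix $J=J(n,\Phi,c_\Phi)$ so that it is at most $\frac12$.

From now on constants may also depend on $M$, $h$ and $|\Omega|$. For every $j$ there is $i\in(j,j+J]$ such that
$$\mathcal N(s_i)\le\tfrac12\mathcal N(s_j)+C\big(g(s_j,s_{j+J})+H(s_j)\big). \tag{5.7}$$
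Moreover, for $s_j\le S\le s_{j+J}$,
$$\mathcal N(S)\le C\big(\mathcal N(s_j)+g(s_j,S)+H(s_j)\big). \tag{5.8}$$
This follows from (5.6) with $\tau=S$ and (2.3) if $S\ge2^{j_0}s_j$, and is trivial otherwise.

*Step 3. Iteration.* For $S\le s_0$, estimate (3.2) follows from $\mathcal N(S)\le S|\Omega|$. Let $S>s_0$. Starting from $i_0=0$, apply (5.7) as long as $s_{i_k+J}\le S$. This produces indices $i_0<\dots<i_l$ with $s_{i_l}\le S<s_{i_l+J}$. By (5.8) and the bound $\mathcal N(s_0)\le C\gamma(s_0)$,
$$\mathcal N(S)\le C\sum_{k=0}^l2^{k-l}\big(g(s_{i_k},S)+H(s_{i_k})\big). \tag{5.9}$$

Choose $\theta\in(0,1)$ with $c_0^{-J\theta}\le3/2$, and set $\varepsilon=\theta/q$. Let $\gamma_\varepsilon(S)=\sup_{1\le r\le S}(r/S)^\varepsilon\gamma(r)$. For $s\in[s_{i_k},S]$, the definition of $\gamma_\varepsilon$ and repeated use of (5.5) give
$$\gamma(s)\le(S/s)^\varepsilon\gamma_\varepsilon(S),\qquad\gamma(s)\le c_0^{-J(l-k+1)}(s/S)^{1/q}\gamma_\varepsilon(S).$$
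Their geometric mean, with weights $1-\theta$ and $\theta$, yields $g(s_{i_k},S)\le(3/2)^{l-k+1}\gamma_\varepsilon(S)$. So the terms containing $g$ in (5.9) sum to at most $C\gamma_\varepsilon(S)$.

If $s_\nu\le S<s_{\nu+1}$, the remaining terms are bounded by
$$\omega(S)=C\sum_{m\ge0}2^{-m}H\big(s_{(\nu-J(m+1))_+}\big).$$
This function is bounded, tends to zero at infinity, and vanishes if $h$ is bounded. ∎

## 6. Uniqueness: proof of Theorem 3.2

Existence follows from Proposition 2.1. Let $u$ and $v$ be approximable solutions with the same datum. Let $u_k,v_k$ be approximating solutions, with data bounded by $M$ in $L^1$. By Proposition 2.1 we may assume that their gradients converge a.e. Set
$$w=u-v,\qquad\eta=a(x,\nabla u)-a(x,\nabla v),\qquad D=\eta\cdot\nabla w\ge0.$$

*Step 1. Preliminary bounds.* Under either assumption, $\gamma$ is bounded on $[1,\infty)$. By Theorem 3.5, $\Phi(\nabla u_k)+h$ is bounded in weak-$L^1$. Hence (2.4) gives
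$$\int_E\|a(x,\nabla u_k)\|_s^*\le C\big(s|E|+(s|E|)^{1/q}\big)\qquad\text{for }E\subset\Omega,\ s\ge1. \tag{6.1}$$
The same holds for $v_k$ and, by Fatou's lemma, for $u$ and $v$. In particular, the fluxes are equi-integrable and converge in $L^1$. Thus $u$ and $v$ are distributional solutions, and $\operatorname{div}\eta=0$ in $\Omega$.

By (a), (2.2) and the boundedness of $\gamma$, we have $|\xi|\le Cs^{1-(n-1)/q}$ on $K_s$. Since $\Phi(\nabla u)$ and $\Phi(\nabla v)$ are in weak-$L^1$, it follows that $u,v\in W^{1,1}(\mathbb R^n)$. Testing with $T_t(u_k-v_k)$ and using Fatou's lemma gives
$$\int_{\{|w|\le t\}}D\le2Mt. \tag{6.2}$$
Finally, since $2K_s\subset K_{Cs}$,
$$\mathcal N_w(Cs)\le C\big(\mathcal N_u(s)+\mathcal N_v(s)\big). \tag{6.3}$$
Fix $\lambda>\limsup_{s\to\infty}\mathcal N_w(s)$, and let $\phi_s$ attain $\mathcal N_w(s)$. The constants in Steps 2 and 3 do not depend on $\lambda$.

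*Step 2. For large $s$, one has $|\phi_s|<C\lambda^{1/n}$ on $\partial\Omega$.* Suppose first that $y\notin\overline\Omega$ and $|\phi_S(y)|\ge t>0$. Then $\phi_S\ne0$ in the interior of $y+tK_S^*$, which lies outside $\Omega$ if $S$ is large. Hence $t^n\le C|K_S|\lambda/S\le C\lambda$. Therefore
$$\limsup_{S\to\infty}|\phi_S(y)|\le C\lambda^{1/n}\qquad\text{for }y\notin\overline\Omega. \tag{6.4}$$

Next fix $t>0$, and suppose that $|\phi_s(x)|\ge2t$ for some $x\in\partial\Omega$. If $s$ is large, the uniform exterior cone property provides a segment $I$ issuing from $x$, otherwise disjoint from $\overline\Omega$, and of $\|\cdot\|_s^*$-length $t$. On $I$ we have $|\phi_s|\ge t$.

Let $d_j=\phi_{2^{j+1}s}-\phi_{2^js}$ and $S=2^{j+1}s$. Then $\|\nabla d_j\|_S\le2$ and $|\{d_j\ne0\}|\le3\lambda/S$. In John coordinates for $K_S^*$, the set $\{d_j\ne0\}$ contains the disc of radius $c|d_j(y)|$ orthogonal to $I$ at each $y\in I$. By Fubini's theorem,
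$$\int_I|d_j|^{n-1}\,d\ell\le C|K_S|\,|\{d_j\ne0\}|\le C\lambda,$$
where $\ell$ is the $\|\cdot\|_S^*$-length. By (2.2), $\ell(I)\ge c2^{j/q}t$. So the mean of $|d_j|$ over $I$ is at most $C(2^{-j/q}\lambda/t)^{1/(n-1)}$. Summing over $j\ge0$ and using (6.4), we find
$$t\le C\lambda^{1/n}+C(\lambda/t)^{1/(n-1)}.$$
Hence $t\le C\lambda^{1/n}$, and the claim follows.

*Step 3. A bound for $\int D$.* Let $t=C\lambda^{1/n}$ be the bound from Step 2, and let $E_s=\{w\ne\phi_s\}\cap\Omega$. The restriction of $\phi_s-T_t(\phi_s)$ to $\Omega$ is Lipschitz and has compact support. Testing $\operatorname{div}\eta=0$ with it and using (6.1), we get
$$\int_{\{|w|>t\}\setminus E_s}D\le\int_{E_s}\|\eta\|_s^*\le C(\lambda+\lambda^{1/q}).$$
Since $|E_s|\to0$, Fatou's lemma and (6.2) yield
$$\int_\Omega D\le C\big(\lambda+\lambda^{1/q}+\lambda^{1/n}\big). \tag{6.5}$$

*Step 4. Conclusion.* It suffices to prove that $\mathcal N_w(s)\to0$. Indeed, (6.5) then gives $D=0$, and strict monotonicity gives $w=0$.

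Under assumption 1, $\gamma(s)\to0$, so this follows from (3.2) and (6.3).

Under assumption 2, (6.5) shows that $D\in L^1(\Omega)$. By (3.1) and the weak-$L^1$ bounds, $\limsup_{s\to\infty}s|\{\Phi(\nabla w)>s\}|\le C\delta$ for every $\delta>0$. So this limit is zero. By $\nabla_2$ and (2.3), there is $p>1$ such that $\Phi(\xi)\ge c's\|\xi\|_s^p$ whenever $\|\xi\|_s>c$. Hence (c) gives
$$\mathcal N_w(s)\le Cs^{1-1/p}\int_{\{\Phi(\nabla w)>c''s\}}\Phi(\nabla w)^{1/p}\to0.\qquad∎$$

## 7. Non-uniqueness: proof of Theorem 3.3

We construct two pairs of potentials and fluxes with the same divergence, and then fit a convex integrand to both.

By a *flow* we mean a bounded divergence-free vector field. A bi-Lipschitz change of variables acts on functions by composition and on flows by the Piola transform. It preserves fluxes, and multiplies the scalar product of a flow and a gradient by a factor $\simeq1$.

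*Step 1. Building blocks.* Fix a smooth nonzero function $\beta_+\ge0$ on $\mathbb S^{n-1}$, supported in $\{\theta_2>1/2\}$. Let $\beta_-$ be its mirror image in $\{\theta_2=0\}$. Set $\beta=\beta_+-\beta_-$ and $\psi(\theta)=T_1(2\theta_2)$.

Let $k$ be a power of $2$, let $R$ be a matrix with $\det R>0$, and let $y_i+R\overline B$, $i=1,\dots,k$, be disjoint subsets of $B$. Call $P$ their complement in $B$. Each component of $\partial P$ is parametrized by $\theta\in\mathbb S^{n-1}$. We claim that there are Lipschitz functions $U,W$ and flows $Y,Z$ on $P$ with these properties:

- $Y\cdot\nabla U\ge c>0$ and $Z\cdot\nabla W=0$ a.e.
- $U=0$ on $\partial B$, $U=1$ on the inner components, and $W=\psi(\theta)$ on every component.
- The fluxes of $Y$ and $Z$ entering through $\partial B$ are $d\theta$ and $\beta\,d\theta$. Those leaving through each inner component are $1/k$ times these.

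First, let $g_1,g_2$ be bounded functions on the sphere with equal integrals, and solve $\Delta_{\mathbb S}v=g_2-g_1$. Then
$$-|x|^{1-n}\big((2-|x|)g_1+(|x|-1)g_2\big)\theta+|x|^{2-n}\nabla_{\mathbb S}v,\qquad\theta=x/|x|, \tag{7.1}$$
is a flow on $\{1<|x|<2\}$ with inward fluxes $g_1\,d\theta$ and $g_2\,d\theta$ across the two spheres. If $g_1,g_2\ge c>0$, its product with $\nabla(-|x|)$ is bounded below by a positive constant. A radial bi-Lipschitz map transfers this construction to the shell between two nested domains that are star-shaped with respect to a common ball.

Next we split a flow in two. Set
$$\varrho=(x_2^2+\dots+x_n^2)^{1/2},\qquad r=\big||x_1|-1\big|+\varrho,\qquad S(r)=2r^{n-1}-(r-1)_+^{n-1}.$$
On $\{1/2<r<2\}$, let $\Psi$ be odd in $x_1$, with
$$\Psi=\frac{\varrho^{n-1}-(r-1)_+^{n-1}}{S(r)}\ \text{ for }0\le x_1\le1,\qquad\Psi=1-\frac{\varrho^{n-1}}{S(r)}\ \text{ for }x_1\ge1.$$
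This function is continuous, and locally constant on the axis $\{\varrho=0\}$. Also $|\nabla\Psi|\le C\varrho^{n-2}$, because $(r-1)_+\le\varrho$ for $|x_1|\le1$. Hence
$$\varrho^{2-n}\big(\Psi_\varrho\,e_1-\Psi_{x_1}\nabla\varrho\big)$$
is a flow. Its product with $\nabla(-r)$ equals $(n-1)/S(r)$, and it carries equal fluxes into the two components of $\{r<1/2\}$. These components and the set $\{r<2\}$ are star-shaped with respect to balls.

Nesting scaled copies of this region, joined by shells, gives $U$ and $Y$ for a model configuration of $k$ equal balls centered on the $x_1$-axis.

In the model configuration, take a smooth field supported in $\{x_2>0\}$ that is radial and divergence-free near each sphere, with the fluxes prescribed by $\beta_+$. Its divergence has zero mean and compact support in the connected set $P\cap\{x_2>0\}$. Correcting it by a smooth field compactly supported in that set gives a flow $Z_+$. Let $Z_-$ be its mirror image, and set $Z=Z_+-Z_-$. For $W$, take a Lipschitz function equal to $\pm1$ on $\operatorname{supp}Z_\pm$ and to $\psi$ on the spheres.

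Finally, there is a diffeomorphism of $\overline B$, equal to the identity near $\partial B$, that maps the model balls affinely onto the sets $y_i+R\overline B$ and respects the parametrizations. It is obtained from the isotopy that shrinks the balls, deforms them through $GL^+(n)$, moves them and expands them. This proves the claim.

A small $C^1$ perturbation of the diffeomorphism serves all nearby configurations. So the bounds are uniform when $k$ is bounded and the configuration ranges in a compact set.

*Step 2. A Cantor construction.* By (2.1), $|K_s|/s\simeq g(s)$ for large $s$, with $g$ nondecreasing. Let $s_j=L^js_0$. Choose matrices $A_j$ with $\det A_j>0$ and
$$A_jB\subset K_{s_j}^*\subset\sqrt n\,A_j\overline B.$$
Let $N_j$ be the power of $2$ such that $N_j\le g(s_j)/g(s_0)<2N_j$. Set $R_j=A_j^{-1}A_{j+1}$ and $k_j=N_{j+1}/N_j$. By (2.2) and (a),
$$\|R_j\|\le CL^{-1/q},\qquad\|R_j^{-1}\|\le CL,\qquad1\le k_j\le\frac C{L\det R_j},$$
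with $C$ independent of $L$ and $s_0$.

The sets $R_j(4z+[-2,2]^n)$, $z\in\mathbb Z^n$, tile $\mathbb R^n$. For large $L$, at least $c/\det R_j\ge k_j$ of them lie in $B$. Fix such an $L$, and place a translate of $R_j\overline B$ at the center of $k_j$ of these tiles. The resulting configurations range in a compact set. Fix $s_0$ so large that some translate $E$ of $3A_0B$ has closure in $\Omega$.

Start from the translate of $A_0B$ concentric with $E$, and iterate. Generation $j$ consists of $N_j$ translates of $A_jB$, each with $k_j$ translates of $A_{j+1}\overline B$ removed. Transfer the blocks of Step 1 by the corresponding affine maps $T$:
$$u=2+j+U\circ T^{-1},\qquad w=W\circ T^{-1},\qquad(\sigma,\eta)=\frac{(A_jY,\,A_jZ)\circ T^{-1}}{N_j\det A_j}.$$

The remaining shell of $E$, which we count in generation $0$, is $\{1<|x|<3\}$ in normalized coordinates. There we take
$$u=3-|x|,\qquad w=(2-|x|)_+\psi(\theta),\qquad Y=-|x|^{1-n}\theta.$$
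We take $Z=-|x|^{1-n}\beta\theta$ for $|x|<2$, and use (7.1) on $\{2<|x|<3\}$ to bring its flux to zero. This is possible because $\int\beta=0$. Outside $E$, all functions and fields are zero.

The ellipsoids shrink to a compact null set $\mathcal C$. The functions $u,w$ are locally Lipschitz off $\mathcal C$, $w$ is bounded, and $u\to\infty$ at $\mathcal C$. Since $N_j\det A_j\simeq1/s_j$, generation $j$ has measure at most $C/s_j$, and on it
$$\|\nabla u\|_{s_j}+\|\nabla w\|_{s_j}\le C,\qquad\|\sigma\|_{s_j}^*+\|\eta\|_{s_j}^*\le Cs_j,\qquad\sigma\cdot\nabla u\ge cs_j. \tag{7.2}$$
Moreover, $D=\eta\cdot\nabla w\ge0$ and $0<\int D<\infty$, since $\beta\psi=|\beta|$ and $D$ vanishes outside the first shell.

The integral of $|\sigma|+|\eta|$ over generation $j$ is at most $C\|A_j\|$, so both fields are integrable. The fluxes of $\eta$ across the ellipsoids of generation $j$ have bounded total variation and zero mass on each ellipsoid, and the diameters tend to zero. Hence $\operatorname{div}\eta=0$ in $\mathbb R^n$. Similarly, $-\operatorname{div}\sigma$ is a positive measure on $\mathcal C$ minus a positive measure on $\partial E$.

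*Step 3. The operator.* Choose a strictly convex $F\in C^1(\mathbb R^n)$ with $F(0)=0$ and $\Phi\le F\le C(\Phi+1)$. One may take $F=(\Phi-\lambda)_+*\rho_1+F_0$, where $\lambda=\max_{\overline B}\Phi$, and $F_0\ge\min\{\Phi,\lambda\}$ is a radial, strictly convex $C^1$ function of linear growth vanishing at $0$.

For $x\in E$ and $\vartheta\in\{-1,0,1\}$, define the affine functions
$$\ell_\vartheta(\xi)=(\sigma+\vartheta\eta)\cdot(\xi-\nabla u)+\tfrac12\sigma\cdot\nabla u-\tfrac12\vartheta^2D,$$
and put $\xi_\pm=\nabla u\pm\nabla w$. Multiply $w$ and $\eta$ by a small constant, and then $\sigma$ and $\eta$ by a large one. By (7.2), we can arrange that, in generation $j$,
$$\ell_\vartheta(0)\le-s_j,\qquad\ell_{\pm1}(\xi_\pm)\ge F(\xi_\pm),\qquad(\sigma\pm\eta)\cdot\xi_\pm\ge0.$$
Directly from the definition,
$$\ell_{\pm1}(\xi_\pm)=\max_\vartheta\ell_\vartheta(\xi_\pm),\qquad2\ell_0-\ell_1-\ell_{-1}=D. \tag{7.3}$$
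Also $\ell_\vartheta(\xi)\le s_j(C\|\xi\|_{s_j}-1)$, so $(\ell_\vartheta)_+\le C\Phi$ by (2.3).

Set $G=F$ outside $E$. In generation $j$, set
$$G(x,\cdot)=\Big(F^{m_j}+\sum_\vartheta(\ell_\vartheta)_+^{m_j}\Big)^{1/m_j},\qquad m_j\ge2.$$
Then $G(x,\cdot)$ is strictly convex and $C^1$, it vanishes at $0$, and $\Phi\le G\le C(\Phi+1)$. Thus $a=\nabla_\xi G$ is strictly monotone and $a\cdot\xi\ge G\ge\Phi$. Furthermore,
$$a(x,\xi)\cdot\zeta\le G(x,\xi+\zeta)\le C\big(\Phi(\xi)+\Phi(\zeta)+1\big),$$
which gives $\widetilde\Phi(a/C)\le\Phi+1$. So $a$ is admissible with $h\equiv1$.

Let $\Lambda_\pm=G-\ell_{\pm1}\ge0$. By (7.3),
$$\Lambda_+(x,\xi)+\Lambda_-(x,\xi)\ge D(x)\qquad\text{for all }\xi. \tag{7.4}$$
In generation $j$ we have $\Lambda_\pm(x,\xi_\pm)\le Cs_j(4^{1/m_j}-1)$. Choose the $m_j$ so large that
$$\int_E\Lambda_\pm(x,\xi_\pm)\le\tfrac13\int_ED. \tag{7.5}$$

*Step 4. Two approximable solutions.* Let $\mu=-\operatorname{div}\sigma$, and let $\nu$ be its negative part, which is carried by $\partial E$. Fix a sign and set $z=u\pm w$. For large $k$, put $Y_k=(\sigma\pm\eta)\chi_{\{z<k\}}$. This is a bounded field with compact support in $\Omega$.

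Since $(\sigma\pm\eta)\cdot\nabla z\ge0$, approximating $\chi_{(-\infty,k)}$ by nonincreasing Lipschitz functions shows that $-\operatorname{div}Y_k=\nu_k-\nu$ with $\nu_k\ge0$. By compactness of the support, $\nu_k$ and $\nu$ have the same mass. As $Y_k\to\sigma\pm\eta$ in $L^1$, these measures converge weakly-$*$ to $\mu$.

Let $v_k$ be the weak solution with datum $-\operatorname{div}(Y_k*\rho_{\varepsilon_k})$. If $\varepsilon_k\to0$ fast enough, convexity and Lemma 2.2 give
$$\int\big(G(x,\nabla v_k)-G(x,\nabla T_kz)\big)\le\int a(x,\nabla v_k)\cdot\nabla(v_k-T_kz)\le\int Y_k\cdot\nabla(v_k-T_kz)+\frac1k.$$
Outside $E\cap\{z<k\}$ both $Y_k$ and $\nabla T_kz$ vanish, and $G\ge0$. Therefore
$$\int_{E\cap\{z<k\}}\Lambda_\pm(x,\nabla v_k)\le\int_E\Lambda_\pm(x,\xi_\pm)+\frac1k.$$
Proposition 2.1, Fatou's lemma and (7.5) yield approximable solutions $v^\pm$ with datum $\mu$ such that
$$\int_E\Lambda_\pm(x,\nabla v^\pm)\le\tfrac13\int_ED.$$
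If $v^+=v^-$, this contradicts (7.4). ∎

**Remark 7.1.** Let $\Phi(\xi)=|\xi|^p$ with $1<p\le n$. Then $\int|\nabla T_ku|^p\le Ck$, so $\mathcal C$ has zero $p$-capacity. The data in Step 4 are nonnegative functions converging narrowly to a measure on $\mathcal C$, minus mollifications of $\nu$, which converge in $W^{-1,p'}(\Omega)$. By the stability theorem [7, Theorem 3.4], limits of solutions along such data are renormalized solutions. Thus renormalized solutions need not be unique under strict monotonicity alone.

## 8. Special instances: proofs

The field in (4.1) is admissible for $\Phi(\xi)=\sum|\xi_i|^{p_i}$, with $h=0$. It satisfies (3.1), by homogeneity and compactness in each coordinate. Since $\Phi_\circ(t)\simeq t^{\overline p}$, part (i) of Theorem 4.1 follows from Theorem 3.2.

From now on we write $x=(x',x_n)$. In Sections 8.1 and 8.2,
$$\kappa=\sum_{i=1}^n\frac1{p_i}-1>0,\qquad p^\sharp=\frac{n-1}\kappa,\qquad\gamma(s)\simeq s^{1/p^\sharp}.$$

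### 8.1. Proof of Theorem 4.1(ii)

Assume that $0\in\Omega$. We construct a barrier that confines solutions to a half-space.

*Step 1. Coordinates.* Let $\lambda_i=n-1-\kappa p_i$. Since $0<\lambda_n<\lambda_i$ for $i<n$, we can choose $\lambda,\delta>0$ with
$$\lambda_n<(1-\delta)\lambda<(1+\delta)\lambda<\lambda_i\qquad\text{for }i<n.$$
Let $\zeta$ be a periodic piecewise affine function with $\zeta'=\pm1$. For $(t,r)\in\mathbb R^2$, set
$$X_i=\frac{r-\lambda_it+(1+\delta)\zeta(r-\lambda t)}{\kappa p_i}\quad(i<n),\qquad X_n=\frac{r-\lambda_nt-(1-\delta)\zeta(r-\lambda t)}{\kappa p_n}.$$
For $i<n$,
$$\partial_tX_i\simeq-1,\qquad\partial_rX_i\simeq\zeta',\qquad\partial_tX_n\simeq\zeta',\qquad\partial_rX_n\simeq1.$$
We may therefore regard $X_i$ as a function of $(t,X_n)$. Its partial derivatives in these variables are $\simeq-1$ and $\simeq\zeta'$, respectively.

Let $\Sigma=\{\theta\in\mathbb R^{n-1}:\sum_{i<n}|\theta_i|^{p_i'}=1\}$, with surface measure $d\theta$. It follows that
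$$x_i=e^{X_i}\theta_i\quad(i<n),\qquad x_n=e^{X_n}$$
is a locally bi-Lipschitz parametrization of $\{x_n>0,\ x'\ne0\}$ by $\mathbb R^2\times\Sigma$. Its Jacobian satisfies $\mathcal J\simeq e^{X_1+\dots+X_n}$. With $\Lambda=e^{((n-1)t-r)/\kappa}$, we have
$$e^{X_i}\simeq e^t\Lambda^{-1/p_i}\quad(i\le n),\qquad\Lambda\mathcal J\simeq e^{t+r}. \tag{8.1}$$

*Step 2. The barrier.* Set $V=e^t$ and $\sigma=c_1e^r\mathcal J^{-1}\partial_tx$. Differentiating the relation $\sum_{i<n}|x_ie^{-X_i}|^{p_i'}=1$ and using (8.1), we find
$$V_{x_i}\simeq-|\theta_i|^{p_i'-2}\theta_i\,\Lambda^{1/p_i},\qquad\sigma_i\simeq-\theta_i\Lambda^{1/p_i'}\qquad(i<n),$$
$$V_{x_n}\simeq\zeta'\Lambda^{1/p_n},\qquad\sigma_n\simeq\zeta'\Lambda^{1/p_n'}.$$
Hence $\sigma_i=b_i|V_{x_i}|^{p_i-2}V_{x_i}$ with $b_i\simeq1$, and $b_i\ge1$ if the constant $c_1$ is large. Extend the $b_i$ evenly in $x_n$, and extend $V$ and $\sigma$ by zero to $\{x_n\le0\}$.

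By (8.1), $|x_i|\Lambda^{1/p_i-1/p_n}\le Cx_n$ for $i<n$. So $\Lambda$, $V$ and $\nabla V$ tend to zero as $x_n\to0^+$ with $x'$ bounded away from $0$. Also $V\to\infty$ on the positive $x_n$-axis. Thus $V_k=\min\{V,k\}$ is locally Lipschitz away from the origin.

Its energy is locally finite. Indeed, $\Phi(\nabla V)\,dx\simeq e^{t+r}\,dt\,dr\,d\theta$, and on a bounded subset of $\{V<k\}$ we have $t<\log k$ and $r<\lambda_nt+C$.

Every curve $t\mapsto x(t,r,\theta)$ escapes to infinity as $t\to-\infty$, because $\lambda_n>0$. Integrating along these curves gives, for every measurable $I\subset\mathbb R$ and every compactly supported $\varphi$ of finite energy,
$$\int_{\{V<k,\ r\in I\}}\sigma\cdot\nabla\varphi\,dx=c_1\int_I\int_\Sigma\varphi\big(x(\log k,r,\theta)\big)e^r\,d\theta\,dr. \tag{8.2}$$
Let $Y_k=\sigma\chi_{\{V<k,\ r<0\}}$. By (8.2), $-\operatorname{div}Y_k$ is a positive measure of constant mass $m>0$. Its support shrinks to the origin, since all $\lambda_i$ are positive. Again by (8.2),
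$$\int\big(a(x,\nabla V_k)-Y_k\big)\cdot\nabla\varphi\ge0\qquad\text{for all test functions }\varphi\ge0.$$

*Step 3. Comparison.* Let $u_k\ge0$ be the weak solution with datum $f_k=-\operatorname{div}(Y_k*\rho_{\varepsilon_k})\ge0$. If $\varepsilon_k\to0$ fast enough, then $f_k\to m\delta_0$, and Lemma 2.2 gives
$$\int\big(a(x,\nabla u_k)-a(x,\nabla V_k)\big)\cdot\nabla(u_k-V_k)_+\le\frac1k.$$
In particular, $\int_{\{x_n<0\}}\Phi(\nabla u_k)\le1/k$. We obtain an approximable solution $u$ with $\nabla u=0$ in $\{x_n<0\}$. Reflecting the barrier gives an approximable solution $v$, with the same datum, such that $\nabla v=0$ in $\{x_n>0\}$.

If $u=v$, then $\nabla u_k\to0$ a.e. along a subsequence. By Theorem 3.5, $\Phi(\nabla u_k)$ is bounded in $L^{1-1/p^\sharp,\infty}$. Since $p_n<p^\sharp$, the fluxes are equi-integrable, and so tend to zero in $L^1$. This contradicts $f_k\to m\delta_0$. ∎

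### 8.2. Proof of Theorem 4.1(iii)

Write $p=p_n$. Every $\mu$ is a weak-$*$ limit of finite linear combinations of uniform measures on vertical segments, with total variation at most that of $\mu$. Mollify these in $x'$. By a diagonal argument, it suffices to prove the following claim.

*Let $|f_k|\le g_k(x')$, where the $g_k$ are bounded functions, bounded in $L^1(\mathbb R^{n-1})$, whose supports shrink to a finite set $\mathcal F$. Then the weak solutions $u_k$ tend to $0$ in measure.*

Let $\Omega\subset Q=(-R,R)^n$, and let $U_k\ge0$ be the weak solution in $Q$ with datum $g_k$. By comparison, $|u_k|\le U_k$. Comparing $U_k$ with its reflections in horizontal hyperplanes shows that it is nonincreasing in $|x_n|$.

Test with $(R-|x_n|)T_\delta(U_k)/\delta$ and let $\delta\to0$. Then test with $T_t(U_k)$. This gives
$$\int_Q|\partial_nU_k|^{p-1}\le C,\qquad\int_{\{U_k<t\}}\Phi(\nabla U_k)\le Ct. \tag{8.3}$$
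Let $U$ be any subsequential limit as in Proposition 2.1. It also satisfies (8.3), and we have to show that $U=0$.

Integration along the vertical lines on which $U$ reaches the value $t$ yields
$$t\,|\{U\ge t\}|\le4R\int_{\{U<t,\ |\partial_nU|>t/(4R)\}}|\partial_nU|. \tag{8.4}$$
The same holds for $U_k$. By the second bound in (8.3), the right-hand side is $O(t^{2-p})$, uniformly in $k$.

For $U$ it is $o(t^{2-p})$, because $\int_{\{|\partial_nU|>t/(4R)\}}|\partial_nU|^{p-1}\to0$. This is immediate if $p\ge2$. If $p<2$, it follows from Hölder's inequality between the exponents $p-1$ and $p$. Since
$$|\{\Phi(\nabla U)>t^p\}|\le|\{U\ge\delta t\}|+C\delta t^{1-p}\qquad\text{for every }\delta>0,$$
we conclude that
$$|\{\Phi(\nabla U)>t^p\}|=o(t^{1-p}),\qquad\sup_k|\{\Phi(\nabla U_k)>t^p\}|=O(t^{1-p}). \tag{8.5}$$
In particular, $|\partial_iU_k|^{p_i-1}$ is equi-integrable for $i<n$, as $p_i<p$.

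Let $\zeta_t(x')$ be a cutoff equal to $1$ near $\mathcal F$, supported in boxes with sides $t^{1-p/p_i}$, and such that $|\partial_i\zeta_t|\le Ct^{p/p_i-1}$. Its support in $Q$ has measure at most $Ct^{n-p-\kappa p}\le Ct^{1-p}$, since $\kappa p\ge n-1$. Test with $(1-\zeta_t)T_1(U_k)$ and let $k\to\infty$:
$$\int_{\{U<1\}}(1-\zeta_t)\Phi(\nabla U)\le C\sum_{i<n}t^{p/p_i-1}\int_{\operatorname{supp}\zeta_t}\Phi(\nabla U)^{1/p_i'}.$$
By (8.5), the $i$-th integral on the right is $o(t^{1-p/p_i})$. Letting $t\to\infty$ gives $\nabla T_1(U)=0$, whence $U=0$. ∎

### 8.3. Verification of Example 3

After a translation, $\Omega$ contains $\overline{Q'}\times[-R,R]$ for some cube $Q'\subset\mathbb R^{n-1}$. Set
$$\varphi(x_n)=(R-|x_n|)_+,\qquad Y=\chi_{Q'}\,\varphi'\,e_n,\qquad\mu=-\operatorname{div}Y.$$
The solutions with data $\mu*\rho_\varepsilon$ have bounded energy, by Lemma 2.2. Their fluxes are thus equi-integrable, by (1.2). Hence $\mu$ has an approximable solution that is a distributional solution, and so is nonzero.

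We show that $0$ is another one. Divide $Q'$ into $N$ equal cubes. At each center place the logarithmic cutoff equal to $1$ within distance $r$ and to $0$ beyond distance $\sqrt r$. Let $\psi(x')$ be the sum of these cutoffs. Choose $t>0$ such that
$$\int\frac{A_2(t\psi)}{t\psi}\,dx'=|Q'|.$$
Then $t\le C\log\log(1/r)$ for small $r$. Put
$$z=t\varphi\psi,\qquad Y_r=a_n(\partial_nz)e_n=\frac{A_2(t\psi)}{t\psi}\,\varphi'\,e_n.$$
The measures $-\operatorname{div}Y_r$ have total variation at most $4|Q'|$. They converge weakly-$*$ to $\mu$ when first $r\to0$ and then $N\to\infty$. For fixed $N$, since $n\ge3$,
$$\int A_1(2|\nabla'z|)\le CNt^{n-1}\big(\log(1/r)\big)^{5/2-n}\to0\qquad\text{as }r\to0.$$

Let $v$ be the weak solution with datum $-\operatorname{div}(Y_r*\rho_\varepsilon)$. Apply Lemma 2.2 with the test functions $v$ and $z$, and subtract. By the monotonicity of $a_n$,
$$\int\frac{A_1(|\nabla'v|)}{|\nabla'v|^2}\,\nabla'v\cdot\nabla'(v-z)\le o(1)\qquad\text{as }\varepsilon\to0.$$
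Distinguishing whether or not $|\nabla'v|\ge2|\nabla'z|$, we deduce that
$$\int A_1(|\nabla'v|)\le2\int A_1(2|\nabla'z|)+o(1).$$
By Poincaré's inequality in $x'$, a diagonal sequence of these solutions tends to $0$ in $L^1(\Omega)$, while its data converge weakly-$*$ to $\mu$. ∎
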